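\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\w}{\omega}
\newcommand{\Si}[1]{\mathbf{\Sigma}^0_{#1}}
\newcommand{\Pii}[1]{\mathbf{\Pi}^0_{#1}}
\newcommand{\De}[1]{\mathbf{\Delta}^0_{#1}}
\newcommand{\BC}[1]{\mathsf{BC}(\Si{#1})}
\newcommand{\sg}{\mathrm{sg}}

\title{Which Wadge classes are decidable\\ for regular tree languages?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove two dichotomies for the topological complexity of regular languages of infinite trees. Among all Wadge classes of finite Borel rank, separation is decidable exactly for those whose height is a level of Wagner's hierarchy of regular $\w$-languages. In particular, separation by Boolean combinations of open sets is undecidable, although membership is decidable. Among the classes properly contained in $\BC2$, membership is decidable exactly when all positive powers of $\w_1$ have finite coefficients in the height. Thus every level of the Wadge hierarchy below $\w_1\cdot\w$ has an effective characterisation, and the level $\w_1\cdot\w$ has none.
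\end{abstract}

\section{Introduction}

Continuous reductions give a very fine measure of the complexity of a language. For regular languages of infinite words this measure is fully understood: Wagner~\cite{Wag} described their Wadge degrees and showed how to compute them. The same programme for regular languages of infinite trees has advanced one class at a time. Boja\'nczyk, Cavallari, Place, and Skrzypczak~\cite{BCPS} gave algorithms for the finite levels of the Wadge hierarchy, for the class $\BC1$ of Boolean combinations of open sets, and for $\De2$. Cavallari, Michalewski, and Skrzypczak~\cite{CMS} gave one for $\Pii2$, which is the level $\w_1$.

In this article we find the exact level at which the programme first fails. Decidability returns at some higher levels, and we describe the resulting pattern.

\paragraph{Contribution of this article.}
By a \emph{class} we mean a non-empty family $\Gamma$ of subsets of the Cantor space that is closed under continuous preimages. Each class gives two decision problems.

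\begin{prob}
\emph{Membership}: given a regular tree language $L$, is $L\in\Gamma$? \emph{Separation}: given disjoint regular tree languages $A$ and $B$, does some set in $\Gamma$ contain $A$ and avoid $B$?
\end{prob}

The sets in $\BC2$ are the Borel sets of Wadge rank below $\w_1^\w$. An ordinal below $\w_1^\w$ has a unique expansion
\begin{equation}\label{eq:cnf}
\w_1^n\cdot\alpha_n+\dots+\w_1\cdot\alpha_1+\alpha_0
\end{equation}
with countable \emph{coefficients} $\alpha_i$. We call it \emph{small} if all the coefficients are below $\w^\w$. The non-zero ordinals whose coefficients are all finite are the Wadge ranks of regular $\w$-languages~\cite{Wag,Sel}.

A class is \emph{bounded} if it is properly contained in $\BC2$, or equivalently if its members are Borel and their ranks are bounded below $\w_1^\w$. Its \emph{height} is then the least small ordinal that is at least as large as all these ranks.

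\begin{thm}\label{thm:mem}
Let $\Gamma$ be a bounded class, with height written as in~\eqref{eq:cnf}. Membership in $\Gamma$ is decidable if and only if $\alpha_1,\dots,\alpha_n$ are finite.
\end{thm}

\begin{thm}\label{thm:sep}
Let $\Gamma$ be a class contained in $\Si r$ for some finite $r$. Separation by $\Gamma$ is decidable if and only if $\Gamma$ is bounded and all the coefficients $\alpha_0,\dots,\alpha_n$ of its height are finite.
\end{thm}

The table lists some instances, with $\mathcal D_\alpha$ denoting the levels of the difference hierarchy.

\begin{center}
\begin{tabular}{llll}
class & height & membership & separation\\\hline
$\mathcal D_n(\Si1)$, $n<\w$ & finite & decidable & decidable\\
$\BC1$ & $\w$ & decidable & undecidable\\
$\mathcal D_\alpha(\Si1)$, $\w\le\alpha<\w^\w$ & countably infinite & decidable & undecidable\\
$\De2$, $\Si2$ & $\w_1$ & decidable & decidable\\
Wadge rank below $\w_1\cdot\w$ & $\w_1\cdot\w$ & undecidable & undecidable\\
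$\mathcal D_n(\Si2)$, $n<\w$ & $\w_1^n$ & decidable & decidable\\
$\BC2$; $\De n$, $\Si n$ for $n\ge3$ & not bounded & not treated here & undecidable
\end{tabular}
\end{center}

One consequence is that Wagner's algorithm has no analogue for trees even just above the second Borel level.

\begin{cor}\label{cor:equiv}
There is a regular tree language $K$ such that Wadge equivalence with $K$ is undecidable, even for regular languages that are unions of a $\Si2$ set and a $\Pii2$ set.
\end{cor}

The proofs also settle two other points raised in~\cite{BCPS}. Regular $\De2$ languages have Wadge rank below $\w^\w$, as conjectured there (Corollary~\ref{cor:small} and Lemma~\ref{lem:rank}). The set $\mathcal H_L$ of winning sequences of types, shown there to be regular by Higman's Lemma, cannot be computed (Corollary~\ref{cor:HL}).

\paragraph{Related work.}
Murlak~\cite{Mur} proved that Wadge reducibility is decidable for deterministic tree automata. Separation by deterministic and by game languages is decidable as well~\cite{CS}. Negative results are known for separation by deterministic tree-walking automata~\cite{Boj} and for an extension of \textsc{mso} by index quantifiers~\cite{KNPS}. Neither of them concerns a topological class.

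Several of our tools adapt earlier ideas. The rank of Section~\ref{sec:der} combines Hausdorff's derivative with Wagner's chains and superchains, and the operations used there are variants of those of Duparc and Murlak~\cite{DM}. Theorem~\ref{thm:chains} extends the decidability result of~\cite{CMS}. Its proof uses closed regular languages as neighbourhoods, as in the automatic topology on words (see~\cite{CFL}). Lemma~\ref{lem:pump} adapts the strategy matrices of~\cite{BCPS}. The tiling construction rests on a principle familiar from lossy machines~\cite{May}: a finite resource can be lost only finitely often.

\paragraph{Structure.}
Section~\ref{sec:basic} fixes the notation. Section~\ref{sec:chains} decides which parity conditions reduce to given regular languages. Section~\ref{sec:der} builds a rank from these conditions and relates it to the Wadge rank. Section~\ref{sec:last} shows how to compute its last coefficient for a single language. Section~\ref{sec:tiles} encodes periodic tilings. The main theorems are proved in Section~\ref{sec:main}.

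\section{Basic notions}\label{sec:basic}

\subsection{Trees and types}
We write $\Tr$ for the space of infinite binary trees over a finite alphabet with at least two letters, and identify it with the Cantor space. We freely use the effective equivalence of parity automata and \textsc{mso}, and the decidability of emptiness~\cite{Rab}.

A \emph{prefix} is a finite binary tree $C$ whose inner nodes carry letters and whose leaves are \emph{ports}. It is \emph{trivial} if its root is a port. We write $C[t_u]$ for the result of putting a tree $t_u$ in each port $u$, and similarly $C[F_u]$ for sets of trees $F_u$. The clopen set of all trees extending $C$ is $[C]$.

Given finitely many regular languages, one can compute a finite partition $H$ of $\Tr$ into non-empty regular languages, called \emph{types}, with two properties: each given language is a union of types, and the type of $C[t_u]$ depends only on $C$ and the types of the $t_u$. It suffices to classify trees by the set of states from which they are accepted. Thus prefixes act on types, and coordinatewise on tuples of types.

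\subsection{Pairs and reductions}
All spaces are non-empty, compact, metric, and zero-dimensional. A \emph{pair} on $X$ is a pair $P=(A,B)$ of disjoint subsets of $X$. Its \emph{dual} is $(B,A)$. A set $K$ is identified with $(K,X\setminus K)$. We write $(A,B)\le(A',B')$ if some continuous map between the underlying spaces sends $A$ into $A'$ and $B$ into $B'$. On sets this is the Wadge order. A pair $P$ is separable by $\Gamma$ if and only if $P\le K$ for some $K\in\Gamma$.

We will form spaces from $\w$-words and trees by taking tuples, families indexed by $\w$ or by binary words, and compactified disjoint unions. Their points are coded by trees as usual: the components are attached along a branch or a copy of the binary tree, and other labels are ignored. A pair and the pair of its codes reduce to each other. We call a pair \emph{regular} if both sets of codes are regular.

Let $W_m=\{0,\dots,m\}^\w$. Let $E_m^+$ be the set of $x\in W_m$ with $\limsup x$ even, and let $E_m^-$ be its complement. A set is in $\BC2$ if and only if it reduces to some $E_m^+$. We use Borel determinacy and standard facts on Baire category~\cite{Kec}. We also use that \emph{every continuous preimage of a regular tree language has the Baire property}, which holds because these languages are $\mathcal R$-sets~\cite{GMMS}.

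\section{The game for chains}\label{sec:chains}

\begin{defi}
Let $A_0,\dots,A_m\subseteq X$. A \emph{chain map} for $(A_0,\dots,A_m)$ is a continuous $f\colon W_m\to X$ with $f(x)\in A_{\limsup x}$ for all $x$. If one exists, the tuple is a \emph{chain}, and if one has its range in $F$, it is a \emph{chain in $F$}. A \emph{refutation} of the tuple is a continuous $g\colon X\to W_m$ with $x\notin A_{\limsup g(x)}$ for all $x$.
\end{defi}

Restricting a chain map to a cylinder $wW_m$ gives a chain map again.

\begin{lem}\label{lem:notboth}
A chain has no refutation.
\end{lem}
\begin{proof}
Otherwise $h=g\circ f$ satisfies $\limsup h(x)\ne\limsup x$ for all $x$. Build $x$ letter by letter. If the part built so far determines the first letter of $h(x)$ not yet copied, append that letter. Otherwise append $0$. By continuity every letter of $h(x)$ is copied, so $\limsup h(x)=\limsup x$.
\end{proof}

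The next lemma is a Hurewicz-style construction.

\begin{lem}\label{lem:glue}
Let $m\ge1$. If $A_m$ is comeagre in $X$, and $(A_0,\dots,A_{m-1})$ is a chain in every non-empty clopen set, then $(A_0,\dots,A_m)$ is a chain.
\end{lem}
\begin{proof}
Take dense open sets $O_1,O_2,\dots$ with intersection inside $A_m$. While reading $x\in W_m$, keep a clopen set $U$, initially $X$, and a chain map $g\colon W_{m-1}\to U$ for the shorter tuple. Suppose that the $j$th letter $m$ occurs at position $n$, and let $w$ be the word read since the previous one. Replace $U$ by a non-empty clopen subset of $U\cap O_j$ lying within distance $2^{-n}$ of $g(w0^\w)$, and choose a new $g$.

If $m$ occurs infinitely often, let $f(x)$ be the unique point in all the sets $U$. It lies in $A_m$. Otherwise let $f(x)$ be the last $g$ applied to the part of $x$ after the last $m$. The distance bound makes $f$ continuous at points of both kinds.
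\end{proof}

\begin{lem}[Homogeneity]\label{lem:hom}
Let $X$ be partitioned into finitely many sets whose continuous preimages have the Baire property. If $(A_0,\dots,A_m)$ is a chain in $F$, then so is $(A_0\cap a_0,\dots,A_m\cap a_m)$ for some parts $a_0,\dots,a_m$.
\end{lem}
\begin{proof}
Pulling back along a chain map, assume that $F=X=W_m$ and $A_i=\{x\mid\limsup x=i\}$. The case $m=0$ is trivial. For $m>0$, the set $A_m$ is comeagre, so $A_m\cap a_m$ is comeagre in a cylinder for some part $a_m$. By induction, each subcylinder contains a chain $(A_i\cap a_i)_{i<m}$. There are finitely many choices of $(a_i)_{i<m}$, so after shrinking the cylinder one choice works in all its subcylinders. Apply Lemma~\ref{lem:glue}.
\end{proof}

\begin{thm}\label{thm:chains}
Every tuple $(A_0,\dots,A_m)$ of regular tree languages is a chain or has a refutation. One can decide which.
\end{thm}
\begin{proof}
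We use induction on $m$. For $m=0$ this is the emptiness problem. Let $m>0$. Fix types $H$ for $A_0,\dots,A_{m-1}$ and a non-deterministic parity automaton for $A_m$ with initial state $q_I$. Call $a\in H^m$ \emph{admissible} if $a_i\subseteq A_i$ for all $i<m$.

Let $a\in H^m$, let $q$ be a state, and let $Z$ be a set of triples consisting of an element of $H^m$, a state, and a priority. An \emph{$(a,q,Z)$-labelling} of a prefix $C$ consists of a partial run on $C$ from $q$ and of tuples $a_u\in H^m$ at the ports, such that $C[a_u]=a$ and $(a_u,q_u,k_u)\in Z$ for every port $u$. Here $q_u$ is the state at $u$, and $k_u$ is the greatest priority on the path to $u$. Let $F(a,q,Z)$ be the set of trees all of whose non-trivial prefixes have such a labelling. This set is closed and effectively regular.

Consider the following finite parity game. At position $(a,q)$, Eve chooses $Z$ such that $a$ is a chain in $F(a,q,Z)$, and loses if she cannot. Adam chooses $(a',q',k)\in Z$, and the play moves to $(a',q')$ with priority $k$. By induction the game can be computed.

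Call a tree $t$ a \emph{limit} of $a$ if $a$ is a chain in every closed regular language containing $t$. The theorem follows from Lemma~\ref{lem:notboth} and three claims.

\medskip\noindent\textbf{Claim 1.} \emph{If Eve wins from $(a,q_I)$ for an admissible $a$, then $(A_0,\dots,A_m)$ is a chain.}

While reading $x\in W_m$, keep a prefix $C$, initially trivial, with a partial run and tuples $a_u$ such that $C[a_u]=a$. Each port $u$ carries a play of Eve's winning strategy ending in $(a_u,q_u)$. Her next move $Z_u$ comes with a chain map $f_u$ for $a_u$ into $F(a_u,q_u,Z_u)$.

If the remaining input $y$ has no letter $m$, output $C[f_u(y)]$. This tree has type $a_{\limsup y}$. If $y$ begins with $wm$, where $w$ has no $m$, replace each port $u$ by the prefix of $f_u(w0^\w)$ of depth $|w|+1$, together with an $(a_u,q_u,Z_u)$-labelling. Each new port determines a move of Adam, and we continue. If this happens infinitely often, output the limit of the prefixes. The run built on it is accepting, since each branch follows a play won by Eve. The output is continuous in $x$ by the choice of depths.

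\medskip\noindent\textbf{Claim 2.} \emph{If some $t\in A_m$ is a limit of $a$, then Eve wins from $(a,q_I)$.}

We first show that if $C[t_v]$ is a limit of $b$, then $b=C[b_v]$ for some tuples $b_v$ such that each $t_v$ is a limit of $b_v$. By taking finite intersections, choose closed regular sets $F_v\ni t_v$ such that $t_v$ is a limit of every element of $H^m$ that is a chain in $F_v$. Then $b$ is a chain in $C[F_v]$. Apply Lemma~\ref{lem:hom} to the partition given by the types at the ports, and project to each port. This gives the tuples $b_v$.

Now fix an accepting run on $t$. At position $(b,q)$, Eve keeps a node $u$ with state $q$ whose subtree is a limit of $b$. She plays the set $Z$ of all triples $(b',q',k)$ that have a witness: a node strictly below $u$, with state $q'$, whose subtree is a limit of $b'$, and such that $k$ is the greatest priority on the path to it from $u$. By the previous paragraph the subtree at $u$ lies in $F(b,q,Z)$, so the move is legal. After Adam's choice she moves to a witness. The play follows a branch of the run, so she wins.

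\medskip\noindent\textbf{Claim 3.} \emph{If no tree in $A_m$ is a limit of an admissible tuple, then there is a refutation.}

List as $F_0,F_1,\dots$, possibly with repetitions, the closed regular languages in which $(A_0,\dots,A_{m-1})$ is not a chain. They cover $A_m$, by the assumption, finite intersections, and Lemma~\ref{lem:hom}. By induction $(A_i\cap F_j)_{i<m}$ has a refutation $g_j$.

Define $g(t)$ as follows, starting with $j=0$. At step $n$, if the prefix of $t$ of depth $n$ extends to a tree in $F_j$, output the $n$th letter of $g_j(t)$. Otherwise output $m$ and increase $j$. If $j$ grows forever, then $t$ lies in no $F_j$, so $t\notin A_m$. If $j$ stabilises, then $t\in F_j$ and $\limsup g(t)=\limsup g_j(t)$. Hence $g$ is a refutation.
\end{proof}

\begin{cor}\label{cor:det}
If $P$ is a regular or Borel pair and $s\in\{+,-\}$, then exactly one of $E_m^s\le P$ and $P\le E_m^{-s}$ holds.
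\end{cor}
\begin{proof}
For $P=(A,B)$ and $s=+$, the two conditions say that $(A,B,A,\dots)$ is a chain and that it has a refutation. The case $s=-$ is dual. Use Lemma~\ref{lem:notboth}, together with Theorem~\ref{thm:chains} for regular pairs and determinacy of the Wadge game for Borel pairs.
\end{proof}

\section{Derivatives and Wadge ranks}\label{sec:der}

\subsection{The rank of a pair}
A \emph{derivative} is an operator $d$ on the closed subsets of a space such that $dF\subseteq F$ and $d(F\cup G)=dF\cup dG$. It is monotone, and it is \emph{local}: $d(F\cap U)=dF\cap U$ for clopen $U$. Finite unions and compositions of derivatives are derivatives. So are the transfinite iterates $d^\alpha$, defined by intersection at limit stages.

\begin{lem}\label{lem:union}
If $d=d_1\cup\dots\cup d_r$ is a union of derivatives and $k<\w$, then $d^{\w^k}=\bigcup_i d_i^{\w^k}$.
\end{lem}
\begin{proof}
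For $x\in F$, let $r_i(x)$ be the greatest $\alpha$ with $x\in d_i^\alpha F$, if it exists. Suppose that all $r_i(x)$ exist, and let $\gamma$ be their natural sum. We show by induction on $\gamma$ that $x\notin d^{\gamma+1}F$. All $y\in F$ near $x$ satisfy $r_i(y)\le r_i(x)$ for each $i$. If one inequality is strict, then $y\notin d^\gamma F$ by induction. So near $x$ the set $d^\gamma F$ is contained in each $d_i^{r_i(x)}F$, and locality gives $x\notin d_id^\gamma F$ for each $i$. The ordinals below $\w^k$ are closed under natural sums, which proves one inclusion. The other is monotonicity.
\end{proof}

For a tuple of sets $a$, let $\partial_aF$ be the closure of the union of the ranges of all chain maps for $a$ into $F$. Thus $x\in\partial_aF$ if and only if $a$ is a chain in $F\cap U$ for every neighbourhood $U$ of $x$. A continuous map into a union of two closed sets sends some cylinder into one of them. Hence $\partial_a$ is a derivative. It is also idempotent.

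Fix a pair $P=(A,B)$ on $X$. Let $\partial_m^+$ and $\partial_m^-$ be the derivatives of the tuples $(A,B,A,\dots)$ and $(B,A,B,\dots)$ of length $m+1$. Put $\partial_mF=\partial_m^+F\cap\partial_m^-F$. This operator is monotone and local. For instance, $\partial_0F=\overline{F\cap A}\cap\overline{F\cap B}$. For $\xi$ written as in~\eqref{eq:cnf}, let
\[F^\xi=\partial_0^{\alpha_0}\partial_1^{\alpha_1}\cdots\partial_n^{\alpha_n}F .\]
The range of a reduction $E_m^s\le P$ is fixed by $\partial_i$ for all $i<m$, as one sees by restricting the reduction to the sets $w\{0,\dots,i\}^\w$ and $w\{1,\dots,i+1\}^\w$. Therefore
\begin{equation}\label{eq:absorb}
\partial_m^sF=\partial_m^s(F^\xi)\subseteq F^\xi\qquad\text{for }\xi<\w_1^m .
\end{equation}
It follows that $F^{\xi+\eta}=(F^\xi)^\eta$ for all $\xi,\eta<\w_1^\w$. In particular $F^\xi$ decreases with $\xi$.

\begin{defi}
The \emph{rank} $\rho(P)$ is the least $\xi<\w_1^\w$ with $X^\xi=\emptyset$, or $\infty$ if there is none. By compactness, a rank other than $\infty$ has the form $\xi+\w_1^m$ with $\xi$ a multiple of $\w_1^m$. Its \emph{signs} then form the set $\sg(P)=\{s\mid\partial_m^s(X^\xi)\ne\emptyset\}$.
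\end{defi}

A reduction sends chains to chains, and hence derivatives into derivatives. So
\begin{equation}\label{eq:mono}
P\le Q\ \text{ implies }\ \rho(P)\le\rho(Q),\ \text{ and }\ \sg(P)\subseteq\sg(Q)\text{ if }\rho(P)=\rho(Q)<\infty .
\end{equation}

\subsection{Derivatives of regular pairs}

\begin{prop}\label{prop:reg}
Let $P=(A,B)$ be a regular pair, $F$ a closed regular language, and $m\ge0$.
\begin{enumerate}
\item The sets $\partial_m^\pm F$ are regular and can be computed.
\item One can compute a finite list of closed regular languages that contains $\partial_m^{\w^k}F$ for all $k\ge1$.
\item For large $k$, the set $\partial_m^{\w^k}F$ is a fixed point of $\partial_m$. This fixed point $\partial_m^\infty F$ can be computed.
\end{enumerate}
\end{prop}
\begin{proof}
Replacing $P$ by $(A\cap F,B\cap F)$, assume that $F=\Tr$. Fix types $H$ for $A$ and $B$. Below, $a$ and $b$ range over $H^{m+1}$. By Lemma~\ref{lem:hom}, $\partial_m^s$ is the union of the derivatives $\partial_a$ over the tuples $a$ \emph{of sign $s$}, meaning those contained coordinatewise in the tuple that defines $\partial_m^s$.

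Let $C$ be a prefix. By the same lemma, on $[C]$ the derivative $\partial_a$ is a finite union of derivatives, one for each family $(a_u)$ with $C[a_u]=a$. On products $C[F_u]$, each of these acts as $\partial_{a_u}$ in the coordinate $u$. In particular, $\partial_a\Tr$ consists of the trees all of whose prefixes $C$ satisfy $C[a_u]=a$ for some chains $a_u$. This is an \textsc{mso} condition, and it can be computed by Theorem~\ref{thm:chains}. Item~1 follows.

Put $\delta^k_{a,b}=(\partial_a\partial_b)^{\w^k}$. The same decomposition and Lemma~\ref{lem:union} give
\begin{equation}\label{eq:prod}
\delta^k_{a,b}\big(C[F_u]\big)=\bigcup_{C[a_u]=a,\ C[b_u]=b}C\big[\delta^k_{a_u,b_u}F_u\big].
\end{equation}
For a set $Z$ of pairs of tuples, let $G(a,b,Z)$ be the set of trees all of whose prefixes $C$ satisfy $C[a_u]=a$ and $C[b_u]=b$ for some $(a_u,b_u)\in Z$. It is closed and regular. By~\eqref{eq:prod},
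\[\delta^k_{a,b}\Tr=G(a,b,Z_k),\qquad\text{where }Z_k=\{(a,b)\mid\delta^k_{a,b}\Tr\ne\emptyset\}.\]
We have $\partial_m\partial_m\subseteq\partial_m^+\partial_m^-\subseteq\partial_m$. So for $k\ge1$ the operator $\partial_m^{\w^k}$ equals $(\partial_m^+\partial_m^-)^{\w^k}$, which is the union of the $\delta^k_{a,b}$ with $a$ of sign $+$ and $b$ of sign $-$. There are finitely many possibilities for $Z_k$, and Item~2 follows.

The sets $Z_k$ decrease, so they stabilise at some $Z_\infty$. From then on $\delta^k_{a,b}\Tr$ and $\partial_m^{\w^k}\Tr$ do not depend on $k$, so they are fixed points of $\partial_a\partial_b$ and of $\partial_m$ respectively. It remains to compute $Z_\infty$. Call $Z$ \emph{stable} if it is closed under the action of prefixes and, for each $(a,b)\in Z$, both $a$ and $b$ are chains in $G(a,b,Z)$. Stability is decidable, and $Z_\infty$ is stable by~\eqref{eq:prod} and the fixed point property.

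We check that $Z_\infty$ is the largest stable set. Let $Z$ be stable and $(a,b)\in Z$. Take a prefix $C$ of a tree in the non-empty set $G=G(a,b,Z)$, with witnesses $(a_u,b_u)\in Z$. Closure of $Z$ under prefixes gives $C[G(a_u,b_u,Z)]\subseteq G$, and both $a$ and $b$ are chains in this subset. So $\partial_a$ and $\partial_b$ fix $G$, and $(a,b)\in Z_\infty$.
\end{proof}

Item~2 does not say which member of the list is the right one. Section~\ref{sec:tiles} shows that this cannot be determined in general.

\begin{cor}\label{cor:small}
For a regular pair, a closed regular $F$, and a small $\xi$, the set $F^\xi$ is regular. If $F$ is non-empty, the rank of the pair restricted to $F$ is small or $\infty$.
\end{cor}
\begin{proof}
The first statement follows by applying Proposition~\ref{prop:reg} finitely many times. If the rank is neither small nor $\infty$, then it lies in $[\xi+\w_1^m\cdot\w^\w,\ \xi+\w_1^{m+1})$ for some $m$ and some small $\xi$. Then $\partial_m^\infty(F^\xi)\ne\emptyset$, so the rank is at least $\xi+\w_1^{m+1}$, a contradiction.
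\end{proof}

\subsection{Comparing pairs}

\begin{prop}\label{prop:cmp}
Let $P$ be a regular or Borel pair with $\rho(P)<\infty$, and let $Q$ be any pair. Suppose that $\rho(P)<\rho(Q)$, or that $\rho(P)=\rho(Q)$ and $\sg(P)\subseteq\sg(Q)\ne\emptyset$. Then $P\le Q$.
\end{prop}
\begin{proof}
We use induction on $\rho(P)$, treating also restrictions of regular pairs to clopen sets. Let $X$ and $Y$ be the spaces of $P$ and $Q$. Write $\rho(P)=\xi+\w_1^m$ as in the definition of rank, and put $F=X^\xi$. The set $T=\{s\mid\partial_m^s(Y^\xi)\ne\emptyset\}$ is non-empty and contains $\sg(P)$. The closed sets $\partial_m^+F$ and $\partial_m^-F$ are disjoint. So $X$ splits into at most two clopen pieces $U$, each avoiding $\partial_m^{-s}F$ for some $s\in T$. We define the reduction on one such piece.

If $F\cap U=\emptyset$, use induction. Otherwise, by Corollary~\ref{cor:det} (and Corollary~\ref{cor:small} in the regular case), the restriction of $P$ to $F\cap U$ reduces to $E_m^s$. As $s\in T$, we get a reduction $f\colon F\cap U\to Y^\xi$.

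Partition $U\setminus F$ into clopen sets $U_i$ whose diameters and distances from $F\cap U$ tend to $0$, if there are infinitely many. Choose $x_i\in F\cap U$ nearest to $U_i$, and a clopen $V_i\ni f(x_i)$ of diameter at most $2^{-i}$. The rank of $P$ on $U_i$ is at most $\xi$, and the rank of $Q$ on $V_i$ exceeds $\xi$. Induction gives reductions $U_i\to V_i$. Together with $f$ they form a continuous reduction on $U$.
\end{proof}

\begin{lem}\label{lem:sign}
If $K$ is a Borel set and $\rho(K)<\infty$, then $\sg(K)\neq\emptyset$.
\end{lem}
\begin{proof}
Let $\rho(K)=\xi+\w_1^m$. If $m=0$, any point of $X^\xi$ gives a sign. If $m>0$, the non-empty closed sets $\partial_{m-1}^\alpha(X^\xi)$, for $\alpha<\w_1$, stabilise at some $G$. Either $K$ or its complement is comeagre in a non-empty clopen subset of $G$. Lemma~\ref{lem:glue} gives an alternating chain of length $m+1$ there.
\end{proof}

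\subsection{Sums and the Wadge rank}
For a space $X$, let $\hat X$ be the compactification of $\w\times\{+,-\}\times X$ by one point $*$. Given pairs $Q_i$ on $X_i$, define the pair $\langle Q_1,\dots,Q_j\rangle$ on $\hat X_1\times\dots\times\hat X_j$ as follows. Suppose that the first coordinate of a tuple different from $*$ is the $i$th one and equals $(n,s,x)$. Then the tuple is classified as $x$ is in $Q_i$ if $s=+$, and as $x$ is in the dual of $Q_i$ if $s=-$. The tuple $(*,\dots,*)$ goes to the second component.

Let $Q^\dagger$ be the disjoint union of the pairs $\langle Q,\dots,Q\rangle$ of all finite lengths, compactified by one point in the second component. Both operations preserve regularity effectively, and both send sets to sets.

\begin{lem}\label{lem:ops}
For pairs of rank other than $\infty$, the following hold.
\begin{enumerate}
\item If $\xi_i<\rho(Q_i)$ for all $i$, then $\xi_1+\dots+\xi_j<\rho(\langle Q_1,\dots,Q_j\rangle)\le\rho(Q_1)+\dots+\rho(Q_j)+1$.
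\item If $\xi<\rho(Q)$, then $\xi\cdot\w<\rho(Q^\dagger)\le\rho(Q)\cdot\w+1$.
\item For $\lambda=\w_1^m\cdot\w^k$ with $m,k<\w$, there is a regular language $R_\lambda$ of rank $\lambda+1$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $N_i$ be the set of tuples whose first $i$ coordinates are $*$. The set $N_{i-1}\setminus N_i$ is a union of relatively clopen pieces, each equivalent to $Q_i$ or its dual. Copies of $X_i$ of both signs converge to each point of $N_i$. Hence $(N_{i-1})^{\rho(Q_i)}\subseteq N_i\subseteq(N_{i-1})^{\xi_i}$, which gives Item~1. Item~2 follows by locality and compactness.

By Lemma~\ref{lem:notboth} and~\eqref{eq:absorb}, $E_m^+$ has rank $\w_1^m$ and sign $+$. For $\langle E_m^+\rangle$ the operator $\partial_m$ therefore leaves exactly the point $*$, so the rank is $\w_1^m+1$. Applying $\dagger$ to this set $k$ times gives Item~3.
\end{proof}

\begin{lem}\label{lem:rank}
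If $K$ is a Borel set and $\rho(K)<\infty$, then $\rho(K)$ and the Wadge rank of $K$ lie in the same interval $[\lambda,\lambda+\w)$, where $\lambda$ is zero or a limit ordinal.
\end{lem}
\begin{proof}
By~\eqref{eq:mono}, Proposition~\ref{prop:cmp}, and Lemma~\ref{lem:sign}, these sets form an initial segment of the Wadge order. It is ordered first by $\rho$, and each value of $\rho$ accounts for at most three degrees. So it suffices to find, for each $\xi<\w_1^\w$, a Borel set $K_\xi$ with $\xi<\rho(K_\xi)<\xi+\w$. Take $K_0=\emptyset$. If $\xi=\eta+\w_1^m$, take $\langle K_\eta,R_{\w_1^m}\rangle$. Otherwise $\xi$ is the limit of an increasing sequence $\xi_n$, and we take the disjoint union of the $K_{\xi_n}$ compactified by one point.
\end{proof}

\section{Computing the last coefficient}\label{sec:last}

The result of this section holds for languages and fails for pairs. It accounts for the difference between the two main theorems.

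\begin{prop}\label{prop:last}
Given a regular language $L$, a closed regular language $F$, and $k<\w$, one can compute the set $\partial_0^{\w^k}F$ for $L$.
\end{prop}

A \emph{quotient} of $L$ is a language $\{t\mid D[t]\in L\}$, where $D$ is a tree with one port. It is a \emph{section} of a prefix $C$ if $D$ arises by filling all ports of $C$ but one. Take types for $L$ and merge those that no quotient distinguishes. Prefixes still act on the resulting set $H$. There are at most $q=2^{|H|}$ quotients.

Fix $k$. The \emph{cost} of a language is the supremum of the numbers $N$ for which $\Tr^{\w^k\cdot N}\ne\emptyset$. By~\eqref{eq:mono}, the cost of a quotient is at most that of $L$. For a word $\pi=(g_1,h_1)\cdots(g_N,h_N)$ over $H\times H$, put $\delta_\pi=\delta^k_{g_N,h_N}\cdots\delta^k_{g_1,h_1}$. Call $\pi$ \emph{realisable} if $\delta_\pi\Tr\ne\emptyset$. A letter $(g,g)$ is \emph{diagonal}. A union of types $K$ \emph{splits} $(g,h)$ if it contains exactly one of $g$ and $h$. We use three facts.
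\begin{itemize}
\item[(R1)] The set $\Tr^{\w^k\cdot N}$ for $K$ is the union of the sets $\delta_\pi\Tr$ over all words $\pi$ of $N$ letters split by $K$. This follows from Lemma~\ref{lem:union}, because $\partial_0$ is the union of the $\partial_g\partial_h$ over the split letters.
\item[(R2)] Realisability is preserved by deleting a letter, replacing $(g,h)$ by $(g,g)$ or $(h,h)$, and repeating a diagonal letter. Indeed, $\delta^k_{g,h}\subseteq\partial_g\cap\partial_h$, and $\delta^k_{g,g}=\partial_g$ is idempotent.
\item[(R3)] The set $\delta_\pi\Tr$ meets $[C]$ if and only if $\pi=C[\pi_u]$ for some realisable words $\pi_u$. This follows from~\eqref{eq:prod}.
\end{itemize}

\begin{lem}\label{lem:pump}
From $\ell$ and a bound on $|H|$ one can compute $N(\ell)>\ell$ with the following property. If $[C]$ meets the set $\Tr^{\w^k\cdot N(\ell)}$ for $L$, and all sections of $C$ have cost at most $\ell$, then $L$ has infinite cost.
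\end{lem}
\begin{proof}
Let $N=N(\ell)$ be large. By (R1) and (R3) there are realisable words $\pi_u$ of length $N$ such that $L$ splits every letter of $C[\pi_u]$. We call the positions of these words \emph{columns}. In one column, change the types at the ports from their first to their second component, one port at a time. Some change alters membership in $L$. By (R2) we may thus assume that each column has just one port with a non-diagonal letter. That letter is split by a section, so each port serves at most $q\ell$ columns.

Among sufficiently many leaves of a binary tree, many leave one root-to-leaf path at distinct nodes. Using also the Erd\H os--Szekeres Theorem, we can keep $M$ columns, numbered $1,\dots,M$, with the following properties. Their ports leave one path at nodes $x_1,\dots,x_M$, listed from the top. Their numbering is either the order of positions or its reverse. Any given $M$ is reached for a computable $N$.

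The \emph{segment} $[i,j)$ is the part of $C$ below $x_i$, with the subtree at $x_j$ removed. In each column it defines a pair of maps $H\to H$. In a column $l\notin[i,j)$ all its letters are diagonal, so it defines a single map $v_l(i,j)$. Colour each triple $i<j<l$ by $(v_l(i,j),v_i(j,l))$. For a computable $M$, Ramsey's Theorem gives $i_1<\dots<i_5$ on which the colour is a constant $(e,f)$. Composing adjacent segments shows that $ee=e$ and $ff=f$.

The segment $[i_2,i_4)$ defines $f$ in column $i_1$, a pair $(v,v')$ in column $i_3$, and $e$ in column $i_5$. In column $i_3$, the segment $[i_1,i_5)$ defines $(evf,ev'f)$, and all letters outside it are diagonal. The letter at the root is not diagonal, so $evf(h)\ne ev'f(h)$ for some $h\in H$.

Stack $n$ copies of $[i_2,i_4)$. At each port of the $j$th copy from the top, put its letter from column $i_1$ repeated $j-1$ times, then its letter from column $i_3$, then its letter from column $i_5$ repeated $n-j$ times. Put $(h,h)^n$ at the bottom. For $1<j<n$, the $j$th letter at the root is $(evf(h),ev'f(h))$. By (R2) all these words are realisable, after reversing them if the numbering was reversed. By (R3) so is the word at the root. Some quotient splits the letter $(evf(h),ev'f(h))$. As $n$ is arbitrary, this quotient has infinite cost, and so does $L$.
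\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:last}]
We use induction on $k$. The case $k=0$ is Proposition~\ref{prop:reg}. Assume the result for $k$. Put $\ell_0=0$ and $\ell_{i+1}=N(\ell_i)$. We claim that the cost of $L$ is infinite or less than $\ell_{q+1}$.

Suppose not. For some $i\le q$, no quotient has its cost in $(\ell_i,\ell_{i+1}]$. Since the cost of $L$ is finite, the sets $\Tr^{\w^k\cdot N}$ decrease strictly until they are empty. So some $[C]$ meets this set for $N=\ell_{i+1}$ and avoids it for $N=\ell_{i+1}+1$. The sections of $C$ reduce to the restriction of $L$ to $[C]$. Their costs are thus at most $\ell_{i+1}$, and hence at most $\ell_i$. This contradicts Lemma~\ref{lem:pump}.

By the claim, compactness, and the inductive assumption, we can decide whether $\Tr^{\w^{k+1}}$ is empty for a given regular language. Now let $G$ be closed and regular. The first derivative of $\Tr$ for $L\cap G$ lies in $G$, and inside $G$ the derivatives for $L$ and $L\cap G$ agree. So for infinite $\alpha$, the set $\partial_0^\alpha G$ for $L$ equals the set $\partial_0^\alpha\Tr$ for $L\cap G$. Taking $G=F\cap[C]$, we can decide whether $\partial_0^{\w^{k+1}}F$ meets $[C]$. Distinct closed sets meet different sets $[C]$, so finitely many such tests identify it in the list of Proposition~\ref{prop:reg}.
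\end{proof}

\section{Periodic tilings}\label{sec:tiles}

A Wang tile is a square with coloured sides. Adjacent tiles \emph{match} if their common side has the same colour in both. A non-empty finite set $\Theta$ of tiles is \emph{periodic} if it tiles some finite torus. This property is undecidable~\cite{GK}.

\subsection{Plans and views}
The idea is that the members of an increasing sequence serve as the columns of a tiling. A finite tree must list all the ways in which these columns can be extended. Each member checks its own column, which an automaton can do.

A \emph{plan} is a finite rooted tree in which every node other than the root is either a \emph{break} or a \emph{placement}. A placement carries a tile and a bit. Cutting the path to a node $v$ at its breaks gives the \emph{completed rows} of $v$, followed by a possibly empty \emph{current row}. We require that consecutive tiles of a row match horizontally. We also require that $v$ has a break as a child if and only if its current row is non-empty and the first tile of that row matches to the right of the last one.

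A \emph{view} is a map $z$ from placements to $\{0,1,2\}$. The values say that a column is to the left of, at, or to the right of the placement. Views are ordered pointwise. A tile $\vartheta$ is \emph{available} to $z$ at $v$ if:
\begin{itemize}
\item $z$ equals $1$ exactly once in each completed row of $v$, and equals $2$ throughout the current row;
\item $\vartheta$ matches to the right of the last tile of the current row, if there is one;
\item $\vartheta$ matches on top of the tile with $z=1$ in the last completed row, if there is one.
\end{itemize}
For a bit $c$, the view $z$ is \emph{$c$-correct} if:
\begin{itemize}
\item[(C1)] every placement with $z=1$ carries the bit $c$;
\item[(C2)] whenever $\vartheta$ is available to $z$ at $v$, some child of $v$ is a placement of $\vartheta$ with $z=1$.
\end{itemize}
Every tile is available at the root, so no view is correct for both bits. A \emph{ladder} of length $N$ is a plan with views $z_1\le\dots\le z_N$ such that $z_i$ is $(i\bmod2)$-correct.

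\begin{lem}\label{lem:ladder}
There are ladders of every length if and only if $\Theta$ is not periodic.
\end{lem}
\begin{proof}
Suppose that $\Theta$ tiles a torus of width $N$ and that there is a ladder of length $N$. If $z_i=1$ at a placement, then (C1) forbids the value $1$ for $z_{i-1}$ and $z_{i+1}$. By monotonicity, at this placement
\begin{equation}\label{eq:view}
z_j=0\ \text{ for }j<i,\qquad z_i=1,\qquad z_j=2\ \text{ for }j>i .
\end{equation}
Descend from the root while reading the periodic tiling row by row. By~\eqref{eq:view}, when the tile of column $i$ is due, it is available to $z_i$, and (C2) provides the next node. After column $N$ there is a break, and the next row begins. This gives an infinite path in a finite tree, a contradiction.

Now suppose that $\Theta$ is not periodic, and fix $N$. Build a tree and views $z_1,\dots,z_N$ from the root downwards. For each $i$ and each $\vartheta$ available to $z_i$ at $v$, give $v$ a child with tile $\vartheta$, bit $i\bmod2$, and values~\eqref{eq:view}. We say that this child \emph{uses} $i$. Add a break wherever one is required. The result is a ladder, provided that it is finite.

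Otherwise K\"onig's Lemma gives an infinite path. Within a row the indices used strictly increase, so the path has infinitely many completed rows. An index used in a row was used in all earlier rows. So from some point on, all rows use the same non-empty set of indices. These rows have the same length, match cyclically, and match vertically. Two of them are equal, which gives a tiling of a torus.
\end{proof}

Code a plan by the top part of a binary tree, using first children and next siblings. Attach to each placement a sequence in $\{0,1\}^\w$. The resulting tree codes the view whose value at a placement is the number of letters $1$ in its sequence, capped at $2$. Let $A_\Theta$ and $B_\Theta$ be the sets of trees that code a plan with a $0$-correct and a $1$-correct view, respectively. All the conditions above are expressible in \textsc{mso}, so $P_\Theta=(A_\Theta,B_\Theta)$ is a regular pair computable from $\Theta$.

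The codes with a fixed top part form a clopen set, on which $A_\Theta$ and $B_\Theta$ are Boolean combinations of open sets. Hence both languages are in $\De2$.

\begin{prop}\label{prop:PT}
For the pair $P_\Theta$, the set $\Tr^\w$ avoids $A_\Theta\cup B_\Theta$. It is empty if and only if $\Theta$ is periodic. Thus $\rho(P_\Theta)$ is finite if $\Theta$ is periodic, and equals $\w+1$ otherwise.
\end{prop}
\begin{proof}
Every code has a neighbourhood in which all trees code the same plan with a view at least as large. Suppose that an open set meets $\Tr^N$. Choose in it $t_1\in B_\Theta\cap\Tr^{N-1}$. In such a neighbourhood of $t_1$ choose $t_2\in A_\Theta\cap\Tr^{N-2}$, and so on. The views of $t_1,\dots,t_N$ form a ladder of length $N$. A fixed plan has finitely many views, so $\Tr^\w$ contains no code.

Conversely, take a ladder of length $N$, fix a top part coding its plan, and let $T_i$ be the set of codes with this top part and view $z_i$. Then $T_i\subseteq\overline{T_{i+1}}$, since letters $1$ can be added arbitrarily late. Downward induction gives $T_i\subseteq\Tr^{N-i}$. The result follows from Lemma~\ref{lem:ladder} and compactness.
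\end{proof}

\begin{cor}\label{cor:HL}
No algorithm computes, from a regular tree language $L$, an automaton for the word language $\mathcal H_L$ of~\cite{BCPS}.
\end{cor}
\begin{proof}
In our notation, $\mathcal H_L$ consists of the sequences $(h_1,\dots,h_N)$ of syntactic types of $L$ with $\partial_{h_1}\cdots\partial_{h_N}\Tr\ne\emptyset$. Let $L$ test the left subtree for $A_\Theta$ or for $B_\Theta$, according to the root letter. Both sets are then unions of types. So $\Theta$ is not periodic if and only if $\mathcal H_L$ has arbitrarily long words whose types lie alternately in $A_\Theta$ and $B_\Theta$. This could be decided from an automaton for $\mathcal H_L$.
\end{proof}

\subsection{From a pair to a language}
The language $A_\Theta$ alone does not help, because it also alternates with the incorrect codes. A product with a parity condition hides those alternations. For $m\ge1$, put
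\[L_{\Theta,m}=(A_\Theta\times E_m^+)\cup(B_\Theta\times E_m^-).\]

\begin{lem}\label{lem:LT}
If $\Theta$ is periodic, then $\rho(L_{\Theta,m})<\w_1^m\cdot\w$. Otherwise $\rho(L_{\Theta,m})=\w_1^m\cdot\w+1$ and $\sg(L_{\Theta,m})=\{-\}$.
\end{lem}
\begin{proof}
By Proposition~\ref{prop:PT} it suffices to show that, for every closed $F\subseteq\Tr$,
\[\partial_m(F\times W_m)=(\partial_0F)\times W_m ,\]
where the left side refers to $L_{\Theta,m}$ and the right side to $P_\Theta$. The fibres over $A_\Theta$ and over $B_\Theta$ carry chains of opposite signs in every cylinder. This gives the inclusion $\supseteq$.

For the converse, let $t\notin\partial_0F$. Then $t$ has a clopen neighbourhood $U$ such that $F\cap U$ avoids one of the two languages, say $B_\Theta$. Consider a reduction of $E_m^s$ to $L_{\Theta,m}$ with range in $(F\cap U)\times W_m$. As $A_\Theta$ is $\De2$, the Baire Category Theorem gives a cylinder on which the first coordinate is always in $A_\Theta$ or never in $A_\Theta$. The second case is impossible, since for $m\ge1$ the set $E_m^s$ meets every cylinder. In the first case the second coordinate reduces $E_m^s$ to $E_m^+$, so $s=+$. Hence $\partial_m(F\times W_m)$ avoids $U\times W_m$.
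\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:equiv}]
The language $L_{\Theta,1}$ is the union of a $\Si2$ set and a $\Pii2$ set. Let $K$ be this language for one fixed non-periodic set of tiles. By Lemma~\ref{lem:LT}, Proposition~\ref{prop:cmp}, and~\eqref{eq:mono}, $L_{\Theta,1}$ is Wadge equivalent to $K$ if and only if $\Theta$ is not periodic.
\end{proof}

\subsection{A gap at the third Borel level}
Consider families $(y_u,t_u)$ indexed by the non-empty binary words $u$, with $y_u\in\{0,1\}^\w$ and $t_u\in\Tr$. Call $u$ a \emph{stop} if $y_u$ has infinitely many letters $1$. Define a regular pair $Q_\Theta=(A',B')$ as follows. A family is in $B'$ if it has no stop. It is in $A'$ if both of the following hold:
\begin{itemize}
\item every infinite binary word has a stop as an initial segment;
\item if the shortest stop among the initial segments of a word $v$ ends with $0$, then $t_v\in A_\Theta$, and if it ends with $1$, then $t_v\in B_\Theta$.
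\end{itemize}

\begin{lem}\label{lem:gap}
If $\Theta$ is periodic, then $Q_\Theta$ is separable by $\BC2$. Otherwise every $\Si3$ set reduces to $Q_\Theta$.
\end{lem}
\begin{proof}
Suppose that $f$ reduces $E_m^+$ to $Q_\Theta$, where $m=2N$. We show that $\Tr^{N-1}\ne\emptyset$ for $P_\Theta$. The first statement then follows from Proposition~\ref{prop:PT} and Corollary~\ref{cor:det}.

We construct binary words $u_1,\dots,u_N$, each extending the previous one, and closed sets $K_1\supseteq\dots\supseteq K_N$. Let $u_0$ be empty. At step $j$ we are given a set $K=w\{0,\dots,m-2j+2\}^\w$ such that no initial segment of $u_{j-1}$ is a stop of $f(x)$ for any $x\in K$. Initially $K=W_m$.

Let $c=j\bmod2$. Comeagrely many $x\in K$ have $f(x)\in A'$. So there are a word $u_j\in u_{j-1}c^+$ and a cylinder $K_j=w_j\{0,\dots,m-2j+2\}^\w$ of $K$ such that, for comeagrely many $x\in K_j$, the shortest stop of $f(x)$ along $u_{j-1}c^\w$ is $u_j$. Next, comeagrely many $x\in w_j\{0,\dots,m-2j+1\}^\w$ have $f(x)\in B'$. The condition that no initial segment of $u_j$ is a stop is $\Si2$, so it holds on a whole cylinder of that set. Restricting the later letters to $\{0,\dots,m-2j\}$ gives the set $K$ for the next step.

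Let $g(x)$ be the tree with index $u_N$ in $f(x)$. The continuous map $g$ sends a dense subset of $K_j$ into $B_\Theta$ for odd $j$, and into $A_\Theta$ for even $j$. Induction gives $g(K_j)\subseteq\Tr^{j-1}$, as required.

Now let $\Theta$ be non-periodic. The set $S$ of matrices in $\{0,1\}^{\w\times\w}$ that have a row with infinitely many letters $1$ is $\Si3$-complete. Partition it into $\Pii2$ sets $G_1,G_2,\dots$, according to the number of the first such row and the contents of all earlier rows. Of any two of these sets, one avoids the closure of the other. So for each binary word $v=v_1\cdots v_l$, the pair
\[\Big(\bigcup_{i\le l,\ v_i=0}G_i,\ \bigcup_{i\le l,\ v_i=1}G_i\Big)\]
is separated by a Boolean combination of finitely many closed sets. Such a combination has finite rank, because each point of its $j$th derivative lies in at least $j$ of the closed sets. By Proposition~\ref{prop:cmp}, the pair reduces to $P_\Theta$ by a continuous map $x\mapsto t_v(x)$.

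Choose continuous maps $y_u$ such that $y_u(x)$ has infinitely many letters $1$ exactly when $x\in G_{|u|}$. If $x\notin S$, the family $(y_u(x),t_u(x))$ has no stop. If $x\in G_i$, its stops are the words of length $i$, and it lies in $A'$. Thus $S\le Q_\Theta$.
\end{proof}

\section{Proofs of the dichotomies}\label{sec:main}

Let $\Gamma$ be bounded, and let $\mu$ be the least small ordinal with $\rho(K)\le\mu$ for all $K\in\Gamma$. By Lemma~\ref{lem:rank}, $\mu$ and the height of $\Gamma$ differ by a finite summand, so the same coefficients are finite in both.

Let $P$ be a regular pair. By Corollary~\ref{cor:small} its rank is small or $\infty$. So if $\rho(P)<\mu$, then $\rho(P)<\rho(K)$ for some $K\in\Gamma$. Now~\eqref{eq:mono}, Proposition~\ref{prop:cmp}, and Lemma~\ref{lem:sign} give the following.
\begin{itemize}
\item If $\rho(P)<\mu$, then $P$ is separable by $\Gamma$.
\item If $\rho(P)>\mu$, then it is not.
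\item If $\rho(P)=\mu$, then it is separable if and only if $\sg(P)\subseteq\sg(K)$ for some $K\in\Gamma$ of rank $\mu$.
\end{itemize}
The last condition involves only a finite amount of information about $\Gamma$.

\subsection{The decidable cases}
Assume that all the coefficients of $\mu$ are finite, or that $P$ is a language and all the coefficients except possibly the last are finite. By Propositions~\ref{prop:reg} and~\ref{prop:last} we can compute $\Tr^\mu$, and so test whether $\rho(P)>\mu$.

Suppose that $\rho(P)\le\mu$. If the last non-zero coefficient of $\mu$ is a limit ordinal, then $\rho(P)<\mu$. Otherwise $\mu=\xi+\w_1^m$ with $\xi$ a multiple of $\w_1^m$, and we compute $F=\Tr^\xi$. For $m=0$ we have $\rho(P)=\mu$ if and only if $F\ne\emptyset$. For $m>0$ we have $\rho(P)=\mu$ if and only if $\partial_{m-1}^\infty F\ne\emptyset$. Proposition~\ref{prop:reg} decides this and computes $\sg(P)$. This proves the positive parts of both theorems.

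\subsection{Bounded classes with an infinite coefficient}
Assume that the coefficient of $\w_1^m$ in $\mu$ is infinite. Write $\mu=\lambda_1+\dots+\lambda_j$, where the terms are non-increasing and have the form $\w_1^{a}\cdot\w^{b}$ with $a,b<\w$. Some term equals $\w_1^m\cdot\w^k$ with $k\ge1$. Let $\lambda_i$ be its last occurrence.

Start with $P_\Theta$ if $m=0$, and with $L_{\Theta,m}$ if $m\ge1$. Apply $\dagger$ to it $k-1$ times, and call the result $Q$. By Proposition~\ref{prop:PT} and Lemmas~\ref{lem:LT} and~\ref{lem:ops}, we have $\rho(Q)<\lambda_i$ if $\Theta$ is periodic, and $\rho(Q)>\lambda_i$ otherwise. Put
\[P=\langle R_{\lambda_1},\dots,R_{\lambda_{i-1}},Q,R_{\lambda_{i+1}},\dots,R_{\lambda_j}\rangle .\]
If $\Theta$ is not periodic, Lemma~\ref{lem:ops} gives $\rho(P)>\mu$. If it is periodic, the same lemma bounds $\rho(P)$ by $\lambda_1+\dots+\lambda_{i-1}$ plus a finite sum of ordinals below $\lambda_i$. Such a sum is below $\lambda_i$, so $\rho(P)<\mu$.

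Hence $P$ is separable by $\Gamma$ if and only if $\Theta$ is periodic, and separation is undecidable. For $m\ge1$ the pair $P$ is a language, so membership is undecidable too. This completes the proof of Theorem~\ref{thm:mem}.\qed

\subsection{Unbounded classes}
Let $\Gamma\subseteq\Si r$ be unbounded. By Proposition~\ref{prop:cmp} it contains all the sets $E_m^+$, and hence all of $\BC2$.

For a pair $(A,B)$ on $X$, define the pair $\forall(A,B)$ on infinite sequences over $X$. Its first component consists of the sequences with all terms in $A$, and its second of those with some term in $B$. This operation preserves regularity and is monotone for $\le$. It sends $\Si n$ sets and $\Pii{n+1}$ sets to $\Pii{n+1}$ sets, and $\Si n$-complete sets to $\Pii{n+1}$-complete sets.

Let $Q_2$ be the dual of $Q_\Theta$, and let $Q_{n+1}$ be $\forall$ applied to the dual of $Q_n$. By Lemma~\ref{lem:gap} and induction:
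\begin{itemize}
\item if $\Theta$ is periodic, then $Q_2$ is separable by $\BC2$, and $Q_n$ is separable by $\Pii n$ for $n\ge3$;
\item otherwise every $\Pii{n+1}$ set reduces to $Q_n$.
\end{itemize}
Take the greatest $n\ge2$ with $\Pii n\subseteq\Gamma$. Then $Q_n$ is separable by $\Gamma$ if and only if $\Theta$ is periodic. This completes the proof of Theorem~\ref{thm:sep}.\qed

\section{Conclusions}

Both dichotomies come from the behaviour of the operators $\partial_m$. Their finite iterates and their fixed points are computable. Their iterates of length $\w^k$ are regular but cannot be computed, except when $m=0$ and the input is a single language. The decidability of $\BC1$ proved in~\cite{BCPS} is an instance of this one exception.

\subsection{Limitations}
Theorem~\ref{thm:mem} does not classify membership for classes that contain $\BC2$. Theorem~\ref{thm:sep} does not cover classes that contain all sets of finite Borel rank. We have not tried to optimise the running times of the algorithms.

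\subsection{Further work}
The next classes to examine for membership are the transfinite levels $\mathcal D_\alpha(\Si2)$. It would also be interesting to know which restrictions on automata, weaker than determinism, make the iterates $\partial_m^{\w^k}$ computable.

\end{document}
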